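# Heavy Particle in a Fermionic Bath: The Strong Coupling Law for the Quasiparticle Weight

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a particle of mass $M$ in a fermionic bath in $d\ge2$ dimensions, using the singly retarded effective action without a saddle point approximation. For a large orthogonality exponent $\alpha$ we prove that the quasiparticle weight is $Z=(M\Lambda/4k_f^2)^{-\alpha}\exp[-\pi^2\alpha^2/2d+o(\alpha^2)]$, where $\Lambda$ is the bath cutoff. The law is uniform in the mass, and its constant is the same for a broad class of form factors. The second factor is missed by the saddle point. It arises from a log-normal decay of the propagator which lasts for $e^{\pi^2\alpha/d+o(\alpha)}$ recoil times.

---

A static scatterer in a Fermi sea has no quasiparticle (QP) peak. This is Anderson's orthogonality catastrophe (OC) [1]: the propagator decays as $t^{-\alpha}$. For a scatterer of finite mass, Rosch and Kopp [2] concluded from a saddle point evaluation that recoil restores the peak in two and more dimensions. How much weight the peak carries at strong coupling has remained an open question.

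The question concerns ions in liquid $^3$He, light interstitials in metals, and heavy atoms in cold Fermi gases. A large ion scatters in many channels, so that $\alpha$ need not be small.

In this paper we determine the weight for large $\alpha$. Two effects compete. Recoil suppresses the emission of soft particle-hole pairs once the particle has moved by a Fermi wavelength. Friction, which is caused by the same pairs, delays that motion. We will show that the delay is exponentially long in $\alpha$, and we will compute the weight lost in the meantime.

We start from the effective action of Refs. [2,3]. Its retarded part is fixed by the overlap function [4]. For s-wave scattering with phase shift $\delta$ and $N$ spin channels this is

$$\mathcal F(R)=\frac N{\pi^2}\Big[\delta^2-\arcsin^2\big(\sqrt{1-x^2}\,\sin\delta\big)\Big],\tag{1}$$

where $x(R)$ is the Fermi surface average of $e^{ik\cdot R}$. We write $\mathcal F=\alpha f$ with $f(0)=1$. If $\mathcal F=\sum_k|V_k|^2e^{ik\cdot R}$, the action is generated by the polaron model of Ref. [2],

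$$H_b=\frac{P^2}{2M}+\sum_{\gamma k}E_\gamma b^\dagger_{\gamma k}b_{\gamma k}+\sum_{\gamma k}\big(V_kb^\dagger_{\gamma k}e^{ik\cdot R}+\text{h.c.}\big),\tag{2}$$

for which we take $\sum_\gamma\delta(\omega-E_\gamma)=\omega e^{-\omega/\Lambda}$.

We measure lengths in units of $1/2k_f$ and times in units of the recoil time $t_R=M/4k_f^2$. The mass then enters only through $a=4k_f^2/M\Lambda$, and we assume $0<a\le1$. The imaginary-time propagator at zero momentum is [5]

$$G(t)=\mathbb E\exp\Big[\alpha\iint_{0<s<s'<t}ds\,ds'\,w(s'-s)\,f(R_{s'}-R_s)\Big],\qquad w(\tau)=\frac1{(\tau+a)^2}.\tag{3}$$

Here $\mathbb E$ averages over standard Brownian motion in $\mathbb R^d$, $d\ge2$. Equation (3) defines $G$ for any bounded $f$. We put

$$E=-\lim_{t\to\infty}t^{-1}\ln G(t),\qquad \mathcal N(t)=-\ln\big[G(t)e^{Et}\big].$$

For the model (2), $G$ is the Laplace transform of the spectral function and $E$ is its threshold. Thus $e^{-\mathcal N(t)}$ decreases to the QP weight $Z$.

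We use two conditions on $f$. The first is that $f$ be even, with bounded continuous second derivatives, and that

$$|f|\le1,\qquad |f(R)|+|\nabla f(R)|\le C/(1+|R|).\tag{4}$$

It holds for (1) at every $0<\delta<\pi/2$, since $\mathcal F$ is then a smooth increasing function of $x^2\in[0,1]$ that vanishes at $x=0$. The second is that $f(R)=\int\nu(dq)\cos q\cdot R$, where $\nu(dq)=n(|q|)\,dq$ is a probability measure on the unit ball with

$$\Big(\int_r^1r'n(r')\,dr'\Big)^2\le B\,n(r),\qquad 0<r<1.\tag{5}$$

The positivity of $\nu$ is what (2) presupposes. To leading order in $\delta$, Eq. (1) gives $f=x^2$. Then $n=1/(\pi^2q\sqrt{1-q^2})$ for $d=2$ and $n=1/(2\pi q)$ for $d=3$, and both conditions hold. They persist if $n$ is multiplied by a smooth positive radial form factor, as for an extended scatterer.

Our results are as follows. Under (4) alone, for all $\alpha$, $a$ and $t$,

$$G(t)e^{Et}\ge a^\alpha e^{-C(\alpha+\alpha^2)}.\tag{6}$$

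Under (4) and (5) also $Z\le a^\alpha e^{C\alpha}$. The major result is the sharp form of these bounds. Let $\lambda_t=\alpha^{-1}\ln\max(t,1)$ and $\lambda_*=\pi^2/d$. *Under (4) and (5), as $\alpha\to\infty$, uniformly in $0<a\le1$ and $t\ge1$,*

$$\mathcal N(t)=\alpha\ln\frac1a+\alpha^2\int_0^{\lambda_t}\Big(1-\frac\lambda{\lambda_*}\Big)_+d\lambda+o(\alpha^2).\tag{7}$$

*In particular,*

$$Z=a^\alpha\exp\Big[-\frac{\pi^2\alpha^2}{2d}+o(\alpha^2)\Big].\tag{8}$$

There have been several approaches to this regime. The saddle point of Ref. [2] gives $Z=a^\alpha e^{O(\alpha)}$. Power laws in the mass also follow from linked-cluster and mass-gap approximations to the fermionic problem [6]. Rosch and Kopp [7] and Guinea [8] later applied a self-consistent Gaussian approximation to (3) and found an exponentially large effective mass. For a particle on a ring, a scale $e^{\pi^2\alpha}$ is known from one-loop and variational calculations [9]. The flow equation (17) below is the logarithmic limit of that Gaussian scheme. What we add is a proof that it is asymptotically exact, and the laws (7) and (8).

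The closest rigorous work known to us is by Polzer [10]. For polarons with completely monotone form factors he proves that $-\alpha^{-1}\ln Z$ tends to its value for a static particle, when that value is finite. In an ohmic bath it is infinite, which is the OC. Moreover, the Friedel oscillations of $f$ exclude his representation by Gaussian mixtures.

The proof has five steps. We collect some correlation inequalities and express $\mathcal N$ through the path correlations $\langle f(R_{s+\tau}-R_s)\rangle$. We then show that these decay at very long times. Finally we bound them sharply from above and from below. Constants $C$ never depend on $\alpha$, $a$ or the times involved.

The first step concerns weights of the form

$$\exp\int J(ds,ds',dq)\cos q\cdot(R_{s'}-R_s)$$

relative to Brownian motion on the whole line, with a finite measure $J\ge0$. We call $(s,s')$ an arc of length $s'-s$. For a linear functional $A$ of the increments put $\Phi(A)=\langle\cos A\rangle$.

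Following Ginibre [11], take two copies $R,R'$ and set $R^\pm=(R\pm R')/2$. Under the Wiener measure $R^+$ and $R^-$ are independent and equally distributed. The product of the two weights is $\exp[2\int J\cos(q\cdot\Delta R^+)\cos(q\cdot\Delta R^-)]$, where $\Delta$ denotes the increment along the arc. Expanding it shows that $(F,F')=\langle F(R^+)F'(R^-)\rangle$ is a positive semidefinite symmetric form. By the addition theorem,

$$(\cos A,\cos A')=\Phi\big(\tfrac{A+A'}2\big)\Phi\big(\tfrac{A-A'}2\big).$$

Hence $\Phi\ge0$, and the Schwarz inequality gives

$$\Phi(A)^2\Phi(A')^2\le\Phi(A+A')\,\Phi(A-A').\tag{9}$$

Inequalities of this type are known for rotators and for Gaussians on lattices [12].

From (9), $\langle\cos A\cos A'\rangle=\frac12[\Phi(A+A')+\Phi(A-A')]\ge\Phi(A)\Phi(A')$. Thus *$\Phi$ increases with $J$*. In particular $\Phi>0$, and $\langle A^2\rangle$ decreases with $J$. Next put

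$$\psi(A)=\tfrac12\langle A^2\rangle+\ln\Phi(A).$$

Then (9) reads $\psi(A+A')+\psi(A-A')\ge2\psi(A)+2\psi(A')$. Since $\psi(\epsilon A')=o(\epsilon^2)$, the Hessian of $\psi$ is nonnegative. As $\psi$ is even and vanishes at $0$,

$$\psi\ \text{is convex},\qquad \Phi(A)\ge e^{-\langle A^2\rangle/2}.\tag{10}$$

We will need a reference model with cutoff $u$. It has $J=\alpha(1+s'-s)^{-2}ds\,ds'\,\nu(dq)$ for arcs of length at most $u$ inside $[-T,T]$, and $J=0$ otherwise. By monotonicity, $\Phi$ and all covariances have translation invariant limits as $T\to\infty$. For $Y=\int h\,dR^1$ the limiting variance is therefore

$$\langle Y^2\rangle=\int\frac{d\omega}{2\pi}|\hat h(\omega)|^2K_u(\omega),$$

where $0\le K_u\le K_0=1$ and $K_u$ decreases with $u$. Let $V(u)\le u$ be the limiting variance of $R^1_u-R^1_0$ *at cutoff $u$*. We also define

$$\varphi(V)=\int\nu(dq)\,e^{-Vq^2/2},\qquad \kappa(V)=\frac1d\int\nu(dq)\,q^2e^{-Vq^2/2}=-\frac2d\varphi'(V).$$

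In the second step we cut the interval $[0,mt]$ at the multiples of $t$. Removing all arcs that cross a cut changes $G(mt)$ into $G(t)^m$. The crossing arcs of length $\tau$ have starting points in a set of measure $m\min(\tau,t)-O(1)$. Their total contribution to the exponent is $O(m\ln t)$ for large $t$, which shows that $E$ exists. Furthermore,

$$\mathcal N(t)=\lim_{m\to\infty}m^{-1}\ln\big[G(mt)/G(t)^m\big].$$

Let $\bar f(\tau)$ be the supremum of $|\langle f(R_{s+\tau}-R_s)\rangle|$ for the weight (3), over all interval lengths, all $s$ and all $a$. Jensen's inequality in the uncut measure gives

$$\mathcal N(t)\le\alpha\int_0^\infty d\tau\,\min(\tau,t)\,w(\tau)\,\bar f(\tau).\tag{11}$$

For $\nu\ge0$ we obtain a converse by restoring the crossing arcs in order of increasing length. When those of length $\tau$ are added, the logarithm of the partition function grows at the rate $\alpha w(\tau)\int ds\,\langle f(R_{s+\tau}-R_s)\rangle$. At this stage *all* shorter arcs are present. The couplings therefore dominate those of the reference model with cutoff $\tau$, on any window inside $[0,mt]$. We let $m\to\infty$ and then $T\to\infty$, and use (10) and Fatou's lemma. This gives

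$$\mathcal N(t)\ge\alpha\int_0^\infty d\tau\,\min(\tau,t)\,w(\tau)\,\varphi(V(\tau)).\tag{12}$$

Replacing $V(\tau)$ by its free value $\tau$ at $t=\infty$ reproduces exactly the saddle point weight of Ref. [2]. That weight is thus an upper bound on $Z$; compare Ref. [10]. Since $\varphi(\tau)\ge1-\tau/2$, we get $Z\le a^\alpha e^{C\alpha}$.

The third step is a Mermin–Wagner argument [13] in which the stiffness is estimated self-consistently. It uses only (4).

Let $U(r)$ be constant for $r\le r_0$ and for $r\ge r_1$, with $0\le rU'(r)\le\theta$. Then $\int_0^\infty U'^2\le\theta^2/r_0$, and for $p=2,4$

$$Q_p(\tau):=\int ds\,\big|U(|s+\tau|)-U(|s|)\big|^p\le C\theta^p\min(\tau^2/r_0,\ \tau,\ r_1).\tag{13}$$

The first bound is needed only for $\tau\le r_0$, and follows from the $L^p$ norm of $U'$. The second follows from $|\Delta U|\le\theta\,\big|\ln|1+\tau/s|\big|$. The third follows from $U(\infty)-U(r)\le\theta\ln(r_1/r)$ for $r<r_1$.

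Put $\bar\alpha=\max(\alpha,1)$ and $t=e^{\bar\alpha\lambda}$ with $\lambda\ge1$. Let $U$ rise from $0$ to $1$ with $r_0=\sqrt t$, $r_1=t$ and $rU'=\theta=2/\ln t$. Write the weight (3) as $e^{S}$, and let $\delta_\mu$ be the derivative along the shift of $R^\mu_s$ by $v(s)=U(|s-s_0|)$. Gaussian integration by parts gives

$$\langle\delta_\mu O\rangle=\langle O\xi_\mu\rangle,\qquad \xi_\mu=\int\dot v\,dR^\mu-\delta_\mu S.$$

Choosing $O=\xi_\mu$ yields

$$\sum_\mu\langle\xi_\mu^2\rangle=d\int\dot v^2-\alpha\iint w\,(\Delta v)^2\,\langle\nabla^2f(\Delta R)\rangle.\tag{14}$$

Let $I(t)$ be the supremum of (14) over interval lengths, $s_0$ and $a$.

For $X=R_{s'}-R_{s_0}$ with $s'-s_0\ge t$ and a bounded $C^1$ vector field $W$, we then have

$$|\langle\operatorname{div}W(X)\rangle|\le\langle|W(X)|^2\rangle^{1/2}I(t)^{1/2}.$$

The field $W=X/\sqrt{1+X^2}$ has divergence at least $(d-1)/\sqrt{1+X^2}$. For $d\ge2$ it follows that $\langle(1+X^2)^{-1/2}\rangle\le I^{1/2}$. Using (4), and then taking $W=\nabla f$, we find

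$$|\langle f(X)\rangle|\le CI(t)^{1/2},\qquad |\langle\nabla^2f(X)\rangle|\le CI(t)^{3/4}.$$

Inserting (13) and the boundedness of $\nabla^2f$ into (14) gives $I(t)\le C/\lambda$. For $\lambda\ge4$ we can use the improved bound on all arcs longer than $t^{1/4}$:

$$I(t)\le C\lambda^{-1}\big[e^{-\lambda/4}+I(t^{1/4})^{3/4}\big].\tag{15}$$

Two applications of (15) give $I\le C\lambda^{-7/4}$ and then $I\le C\lambda^{-37/16}$. Hence

$$\bar f(e^{\bar\alpha\lambda})\le C\lambda^{-37/32},\qquad\lambda\ge1.\tag{16}$$

This is integrable in $\lambda$. With $\bar f\le1$ at shorter times, (11) now proves (6).

From here on we assume (5) as well. Define $\Sigma(\lambda)$ by

$$\Sigma'(\lambda)=\frac2{\pi^2\kappa(\Sigma)},\qquad\Sigma(0)=0.\tag{17}$$

Since $\varphi'=-d\kappa/2$, the form factor drops out of the flow of $\varphi$:

$$\varphi(\Sigma(\lambda))=1-\lambda/\lambda_*.\tag{18}$$

Thus $\Sigma$ is finite below $\lambda_*$ and diverges there. We fix $\lambda_0<\lambda_*$.

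In the fourth step we show that the particle spreads at least as fast as (17) predicts. Let $P_\alpha(k,t)$ be the supremum of $\langle\cos k\cdot(R_t-R_0)\rangle$ over all finite $J\le\alpha(s'-s)^{-2}ds\,ds'\,\nu(dq)$. It is radial in $k$. It bounds the correlations of (3) and of the reference model, at any position in time.

Consider continuous nondecreasing functions $\sigma\ge0$ that are constant beyond $\lambda_0$. Call $\sigma$ *admissible* if, for each $k$,

$$\limsup_{\alpha\to\infty}\ \sup_{t>0}\Big[\ln P_\alpha(k,t)+\tfrac12k^2\sigma(\lambda_t)\Big]\le0.\tag{19}$$

We claim that if $\sigma$ is admissible, then so is

$$\tilde\sigma(\lambda)=2\int_0^{\min(\lambda,\lambda_0)}\gamma(\lambda')\,d\lambda',\qquad\gamma=\frac1{\pi^2\kappa(\sigma)}.$$

Starting from $\sigma=0$, this is the Picard iteration for (17). It is monotone, and it converges uniformly to $\Sigma(\min(\lambda,\lambda_0))$. The claim therefore implies that *$\Sigma(\min(\lambda,\lambda_0))$ is admissible*.

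To prove the claim we may assume $t>3$. Take the profile with $U(0)=0$, $r_0=1$, $r_1=\min(t/3,e^{\alpha\lambda_0})$, and $rU'(r)=\gamma(\lambda_r)/\alpha$ in between. Then $\theta=O(1/\alpha)$ and $U_\infty:=U(\infty)=\frac12\tilde\sigma(\lambda_t)+O(1/\alpha)$. Set $v(s)=U(|s|)-U(|s-t|)$.

As in McBryan and Spencer [14], we shift $R\to R+ikv$ and take the modulus of the integrand. The shift is the analytic continuation of the Cameron–Martin formula; it is allowed because $\nu$ has compact support. We obtain

$$\ln\langle\cos k\cdot(R_t-R_0)\rangle\le-2k^2U_\infty+\frac{k^2}2\int\dot v^2+\ln\Big\langle\exp\int J\,[\cosh(q\cdot k\,\Delta v)-1]\cos q\cdot\Delta R\Big\rangle.\tag{20}$$

The second term is $O(\alpha^{-2})$. In the third we distinguish two kinds of arcs.

On arcs with $|\Delta v|>\alpha^{-1/2}$, the bracket is at most $C\alpha(\Delta v)^4$, because $v$ is bounded. By (13) these arcs contribute at most $C\alpha^2\int d\tau\,\tau^{-2}Q_4=O(1/\alpha)$ for every path.

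The remaining arcs raise the coupling to at most $\alpha'=\alpha\cosh(|k|\alpha^{-1/2})=\alpha+O(1)$. Jensen's inequality in the measure with the raised couplings lets us replace $\cos q\cdot\Delta R$ by $P_{\alpha'}(q,\tau)$, where $\tau=s'-s$. By (19) and dominated convergence in $q$,

$$\frac1d\int\nu(dq)\,q^2P_{\alpha'}(q,\tau)\le\kappa(\sigma(\lambda_\tau))+o(1)$$

uniformly in $\tau$. These arcs thus contribute at most

$$\frac{\alpha k^2}2\iint_{s<s'}ds\,ds'\,\frac{(\Delta v)^2}{\tau^2}\big[\kappa(\sigma(\lambda_\tau))+o(1)\big].$$

The function $v$ is a difference of two bumps. Each has integral $O(r_1/\alpha)$, and their supports are at least $t/3$ apart. Their cross term in the last expression is therefore $O(1/\alpha)$, and each bump separately produces $Q_2(\tau)$. By (13), lengths $\tau\notin[1,r_1]$ contribute $O(1/\alpha)$. For the other lengths,

$$Q_2(\tau)\le\frac\tau{\alpha^2}\big[\pi^2\gamma(\lambda_\tau)^2+o(1)\big].\tag{21}$$

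To see this, use $\int_{\mathbb R}\ln^2|1+1/z|\,dz=\pi^2$ with $z=s/\tau$. If $|z|$ and $|1+z|$ lie in $[1/\alpha,\alpha]$, then $\gamma=\gamma(\lambda_\tau)+o(1)$ between the radii $|s|$ and $|s+\tau|$. The other values of $z$ carry a vanishing part of the integral.

Since $\pi^2\kappa\gamma^2=\gamma$, the third term of (20) is at most $k^2U_\infty+o(1)$. The right side of (20) is then at most $-\frac12k^2\tilde\sigma(\lambda_t)+o(1)$, uniformly in $t$ and $J$. This proves the claim.

The fifth step is the converse bound

$$\limsup_{\alpha\to\infty}\ \sup_{0<u\le e^{\alpha\lambda_0}}\big[V(u)-\Sigma(\lambda_u)\big]\le0.\tag{22}$$

The action is not convex, so it is not evident that longer arcs add their full Gaussian stiffness. We deduce this from the convexity of $\psi$.

Consider the reference model at finite $T$. Let $X=R_{s+u}-R_s$ and $Y=\int h\,dR^1$, and write $V=\langle(X^1)^2\rangle$ and $c=\langle X^1Y\rangle$. Adding the arc $(s,s+u)$ with momentum $q$ lowers $\langle Y^2\rangle$ at the rate

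$$\mathcal D(q)=\langle Y^2\rangle\langle\cos q\cdot X\rangle-\langle Y^2\cos q\cdot X\rangle.$$

We show that, with a constant $B_1$ depending only on $B$ and $d$,

$$\int\nu(dq)\,\mathcal D(q)\ge b\,c^2,\qquad b=\big[\kappa(V)-B_1\psi(2X^1)\big]_+.\tag{23}$$

Let $\psi_{11},\psi_{1y},\psi_{yy}$ be the second derivatives of $\psi(q\cdot X+yY)$ with respect to $q_1$ and $y$, at $y=0$. Put $g(q)=\langle Y\sin q\cdot X\rangle/\Phi(q\cdot X)$. Direct differentiation gives

$$\mathcal D=\Phi(q\cdot X)\,(g^2+\psi_{yy})\ge0,\qquad\partial_1g=c-\psi_{1y}.$$

Introduce

$$\rho(|q|)=n(|q|)\,e^{-Vq^2/2},\qquad \chi(q)=\int_{|q|}^1r\rho(r)\,dr.$$

Then $\rho\le n\,\Phi(q\cdot X)$ by (10), and $\chi^2\le B\rho$ by (5). Also $\partial_1\chi=-q_1\rho$, so that $\int\chi=\int\rho q_1^2=\kappa(V)$. All integrals here run over the unit ball. Using $g^2\ge2cq_1g-c^2q_1^2$ and integrating by parts,

$$\int\nu\,\mathcal D\ \ge\ \kappa c^2+\int\big(\rho\,\psi_{yy}-2c\chi\,\psi_{1y}\big)\,dq\ \ge\ c^2\Big[\kappa-B\int\psi_{11}\,dq\Big].$$

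The last inequality holds because the Hessian of $\psi$ is positive semidefinite.

The function $\psi(q\cdot X)$ is radial, convex and nonnegative. On the unit ball, therefore, $|\partial_1\psi|\le\psi(2X^1)$. Integrating $\psi_{11}$ along lines parallel to the first axis gives $\int\psi_{11}\le C\psi(2X^1)$. This proves (23).

We now increase the cutoff. The derivative of $\langle Y^2\rangle$ with respect to $u$ is $-\alpha(1+u)^{-2}\int ds\int\nu\,\mathcal D$. We insert (23), integrate from $u_1$ to $u_2$, and let $T\to\infty$ by Fatou's lemma. In the limit, $b=b_u$ does not depend on $s$, and

$$\int ds\,c^2=\int\frac{d\omega}{2\pi}|\hat h|^2K_u^2\,\frac{4\sin^2(\omega u/2)}{\omega^2}.$$

Since $h$ is arbitrary and $K_u$ decreases with $u$, for almost every $\omega$

$$K_{u_1}-K_{u_2}\ge\eta K_{u_2}^2,\qquad\eta=\alpha\int_{u_1}^{u_2}d\tau\,\frac{b_\tau}{(1+\tau)^2}\,\frac{4\sin^2(\omega\tau/2)}{\omega^2}.$$

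With $K\le1$ this implies $1/K_{u_2}\ge1/K_{u_1}+\eta/(1+\eta)$. Summing over finer and finer partitions of $[0,u]$, and then dropping the lengths above $u/2$, we arrive at

$$V(u)\le\int\frac{d\omega}{2\pi}\frac{4\sin^2(\omega u/2)}{\Gamma(\omega)},\qquad\Gamma(\omega)=\omega^2+\alpha\int_0^{u/2}d\tau\,\frac{4b_\tau\sin^2(\omega\tau/2)}{(1+\tau)^2}.\tag{24}$$

Suppose that $b_\tau\ge\beta(\lambda_\tau)$ for $\tau\le u/2$, where $\beta$ is a fixed, continuous, positive, nonincreasing function on $[0,\lambda_0]$. Then, uniformly in $\alpha^{-1/4}\le u\le e^{\alpha\lambda_0}$,

$$V(u)\le\frac2{\pi^2}\int_0^{\lambda_u}\frac{d\lambda}{\beta(\lambda)}+o(1).\tag{25}$$

To verify this, put $\bar u=\min(u,1)$ and split the frequency integral as follows.

(i) For $|\omega|\ge1/\bar u$ we have $\Gamma\ge\omega^2+\alpha\bar u/C$. The contribution is $O((\alpha\bar u)^{-1/2})=o(1)$.

(ii) For $|\omega|\le1/u$ we have $\Gamma\ge\alpha\omega^2u\bar u^2/C$. The contribution is $O(1/(\alpha\bar u^2))=o(1)$.

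(iii) For $1/u<|\omega|<1$ we have $\Gamma\ge\alpha|\omega|/C$. The parts with $|\omega|<\alpha/u$ or $|\omega|>\alpha^{-2}$ contribute $O(\ln\alpha/\alpha)$.

(iv) For $\alpha/u\le|\omega|\le\alpha^{-2}$, keep only $1/\alpha\le|\omega|\tau\le\alpha/2$ in (24). Since $\int_0^\infty4z^{-2}\sin^2(z/2)\,dz=\pi$, we get $\Gamma\ge(1-o(1))\,\pi\alpha|\omega|\,\beta(\lambda_{1/|\omega|})$. Now write $4\sin^2(\omega u/2)=2-2\cos\omega u$. The constant gives the main term of (25). The cosine multiplies a monotone function of $|\omega|$ and gives $O(1/\alpha)$.

It remains to close the estimate. Let

$$\kappa_0=\kappa(\Sigma(\lambda_0)),\qquad B_2=2B_1+1,\qquad \zeta=\frac{4B_2}{\pi^2\kappa_0^2},$$

and take any $\epsilon>0$ with $B_2\epsilon e^{\zeta\lambda_0}\le\kappa_0/2$. We show that for large $\alpha$

$$V(u)\le\Sigma(\lambda_u)+\epsilon e^{\zeta\lambda_u},\qquad u\le e^{\alpha\lambda_0}.\tag{26}$$

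For $u\le\alpha^{-1/4}$ this follows from $V(u)\le u$. We proceed by doubling $u$, and assume (26) for all $\tau\le u/2$. The fourth step, at $|k|=2$, gives for the arc of length $\tau$ at cutoff $\tau$

$$\psi(2X^1)\le2V(\tau)-2\Sigma(\lambda_\tau)+o(1)\le2\epsilon e^{\zeta\lambda_\tau}+o(1).$$

Since $-\frac12\le\kappa'\le0$, it follows that $b_\tau\ge\beta(\lambda_\tau)$ with

$$\beta(\lambda)=\kappa(\Sigma(\lambda))-B_2\epsilon e^{\zeta\lambda}\ge\kappa_0/2.$$

Furthermore $1/\beta\le1/\kappa(\Sigma)+2B_2\epsilon e^{\zeta\lambda}/\kappa_0^2$. Equations (25) and (17) now give

$$V(u)\le\Sigma(\lambda_u)+\epsilon\,(e^{\zeta\lambda_u}-1)+o(1).$$

The error is uniform in $u$ and is eventually smaller than $\epsilon$. This proves (26), and letting $\epsilon\to0$ proves (22).

We can now evaluate (11) and (12) for $t\ge1$. In both, the range $\tau\le1$ gives $\alpha\ln(1/a)+O(\alpha)$, using $1-\tau/2\le\varphi(V(\tau))\le1$ and $\bar f\le1$. The range $\tau>t$ gives $O(\alpha)$. In between, $\tau w(\tau)=1/\tau+O(\tau^{-2})$. Hence

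$$\int_0^{\lambda_t}\varphi\big(V(e^{\alpha\lambda})\big)\,d\lambda-\frac C\alpha\ \le\ \frac{\mathcal N(t)-\alpha\ln(1/a)}{\alpha^2}\ \le\ \int_0^{\lambda_t}\bar f(e^{\alpha\lambda})\,d\lambda+\frac C\alpha.$$

Recall that $\lambda_0<\lambda_*$ was arbitrary. By (22) and (18), the lower limit of the left integrand is at least $(1-\lambda/\lambda_*)_+$. By (19), (18) and $\bar f\le\int\nu P_\alpha$, the upper limit of the right integrand is at most the same function. Neither integrand depends on $a$ or $t$, and (16) supplies an integrable majorant. Dominated convergence proves (7) with the stated uniformity. The limit $t\to\infty$ gives (8).

The same bounds describe the motion itself. For $t=e^{\alpha\lambda}$ with $0<\lambda<\lambda_*$, the displacement $R_t-R_0$ on the infinite time line becomes Gaussian, with variance $\Sigma(\lambda)$ per component. This follows from monotonicity together with (10), (19) and (22). In physical units the running OC exponent is

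$$\langle\mathcal F(R_t-R_0)\rangle=\Big[\alpha-\frac d{\pi^2}\ln\frac t{t_R}\Big]_++o(\alpha),\qquad t\ge t_R.$$

Accordingly the propagator decays log-normally,

$$G(t)e^{Et}=(\Lambda t)^{-\alpha}\exp\Big[\frac d{2\pi^2}\ln^2\frac t{t_R}+o(\alpha^2)\Big],\qquad t_R\le t\le t_Re^{\pi^2\alpha/d},$$

and saturates afterwards.

In $d=2$ the saddle point weight is reduced by the factor $\exp[-\pi^2\alpha^2/4+o(\alpha^2)]$. In $d=3$ the factor is $\exp[-\pi^2\alpha^2/6+o(\alpha^2)]$. Corrections to the saddle point were estimated in Ref. [2] to be of order $1/M$. Since (8) is uniform in $a$, the correction to $Z$ in fact survives the limit $M\to\infty$. The existence of the QP peak and the power $M^{-\alpha}$ are nevertheless correctly given by the saddle point.

We close with the limits of these results. Like the main result of Ref. [2], they concern the singly retarded action and not the full fermion determinant. The bound (6) covers the overlap function (1) for every $\delta<\pi/2$. The sharp law requires (5); for a contact scatterer it thus applies to the leading order in $\delta$, with $\alpha=N(\delta/\pi)^2$ large. We have not obtained a rate for the error $o(\alpha^2)$. Finally, we have determined the time at which coherence is established, but not the effective mass studied in Refs. [7,8].

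---

[1] P. W. Anderson, Phys. Rev. Lett. **18**, 1049 (1967).

[2] A. Rosch and T. Kopp, Phys. Rev. Lett. **75**, 1988 (1995); arXiv:cond-mat/9502034.

[3] F. Sols and F. Guinea, Phys. Rev. B **36**, 7775 (1987); N. V. Prokof'ev, Int. J. Mod. Phys. B **7**, 3327 (1993).

[4] K. Yamada and K. Yosida, Prog. Theor. Phys. **68**, 1504 (1982).

[5] R. P. Feynman, Phys. Rev. **97**, 660 (1955).

[6] D. Pimenov and M. Goldstein, arXiv:1809.02577; X. Chen, E. Dizer, E. Ramos Rodríguez, and R. Schmidt, arXiv:2507.15957. For recent numerical results see *From mobile to static: capturing the onset of the orthogonality catastrophe in the mass-imbalanced Fermi polaron*, arXiv:2612.34543.

[7] A. Rosch and T. Kopp, *Giant mass and anomalous mobility of particles in fermionic systems*, arXiv:cond-mat/9801015.

[8] F. Guinea, *Low temperature properties of a quantum particle coupled to dissipative environments*, arXiv:cond-mat/0207381.

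[9] J. M. Kosterlitz, Phys. Rev. Lett. **37**, 1577 (1976); B. Horovitz and P. Le Doussal, *Interference in presence of dissipation*, arXiv:cond-mat/0602391.

[10] S. Polzer, *Stochastic ordering in regular polaron models*, arXiv:2612.31571.

[11] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[12] F. Dunlop, Commun. Math. Phys. **49**, 247 (1976); O. Regev and N. Stephens-Davidowitz, *An inequality for Gaussians on lattices*, SIAM J. Discrete Math. **31**, 749 (2017).

[13] N. D. Mermin and H. Wagner, Phys. Rev. Lett. **17**, 1133 (1966).

[14] O. A. McBryan and T. Spencer, Commun. Math. Phys. **53**, 299 (1977).
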